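\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Optimal Rates for Noninteractive Convex Optimization\\ under Communication Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic convex optimization in fixed dimension $d$ when each of $n$ players holds one Lipschitz convex loss and sends a single $\ell$-bit message, without interaction. We show that the minimax excess risk is
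$\max\{n^{-1/2},(n\ell)^{-2/d},(n2^\ell)^{-1/(d-1)}\}$, up to logarithmic factors, for all $n$ and $\ell$. Under $\eps$-local differential privacy with $\eps\le1$, the same method gives the optimal rate $(n\eps^2)^{-1/\max\{2,d-1\}}$, improving on the rate $(n\eps^2)^{-1/(d+1)}$ of Smith, Thakurta, and Upadhyay. In particular, one-bit and private protocols can dispense with interaction exactly when $d\le3$. Our protocol rests on a multi-level expansion in which every convex function is sparse, followed by unbiased quantization and a simulation step.
\end{abstract}

\tableofcontents

\section{Introduction}

Minimizing an expected convex loss is a basic task in machine learning. In federated systems, the losses are held by users who can transmit only a few bits, or only a privatized message. Stochastic gradient descent copes well with either constraint, but it needs many rounds, because each query depends on the earlier answers. Deployed systems often collect one message per user, all at once.

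Smith, Thakurta, and Upadhyay~\cite{STU17} asked what is lost by doing so. For Lipschitz convex losses in $d$ dimensions they gave a noninteractive private protocol with excess risk about $n^{-1/(d+1)}$, compared with $n^{-1/2}$ under interaction. Dagan and Feldman~\cite{DF20} proved that noninteractive protocols need exponentially many users as the dimension grows, under either constraint. Their bound does not give a rate in fixed dimension, and to our knowledge the following question has remained open:
\begin{center}\itshape
At what rate can a Lipschitz convex loss be minimized\\ from one round of short, or private, messages?
\end{center}
We answer it up to logarithmic factors, in every dimension and for every message length. Our starting point is the density estimator of Acharya, Canonne, Singh, and Tyagi~\cite{ACST21}. They expand each sample in a localized multi-level basis where it is sparse, quantize it without bias to an index and a sign, and fit the result into the message by distributed simulation. We show that a whole convex function can be treated in this way.

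\subsection{Problem setup}\label{sec:setup}
Fix $d\ge2$ and let $\cX=[-1,1]^d$. Let $\cF$ be the set of convex $1$-Lipschitz functions $f\colon\cX\to\R$ with $f(0)=0$. Player $i$ holds $f_i$, where $f_1,\dots,f_n$ are i.i.d.\ from an unknown distribution $P$ on $\cF$. The population loss is $F(x)=\E f_1(x)$.

In a \emph{noninteractive} protocol, all parties see a random variable $U$ that is independent of the data. Player $i$ computes a message $Y_i$ from $f_i$, $U$, and private randomness. The referee sees $(U,Y_1,\dots,Y_n)$ and outputs $\hat x\in\cX$. The minimax excess risk is
\[
\cR^*(n,\ell)=\inf\ \sup_P\ \E\Big[F(\hat x)-\min_{\cX}F\Big],
\]
where the infimum is over noninteractive protocols with $Y_i\in\{0,1\}^\ell$.

We define $\cR^*_{\rm priv}(n,\eps)$ in the same way, with the length constraint replaced by $\eps$-local differential privacy (LDP). That is, messages lie in any standard Borel space, and for every value of $U$, changing $f_i$ changes the probability of any event concerning $Y_i$ by a factor of at most $e^\eps$.

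\subsection{Our results and techniques}
We begin with the lower bound.

\begin{theorem}\label{thm:lb}
For every $d\ge2$ there is $c_d>0$ such that, for all $n,\ell\ge1$,
\[
\cR^*(n,\ell)\ge c_d\max\Big\{n^{-\frac12},\ (n\ell)^{-\frac2d},\ (n2^\ell)^{-\frac1{d-1}}\Big\}.
\]
\end{theorem}

The third term already holds for least absolute deviation regression. Our main result is a protocol that attains all three terms.

\begin{theorem}\label{thm:ub}
For every $d\ge2$ there is $C_d$ such that, for all $n,\ell\ge1$,
\[
\cR^*(n,\ell)\le C_d\log^5(2n)\cdot\max\Big\{n^{-\frac12},\ (n\ell)^{-\frac2d},\ (n2^\ell)^{-\frac1{d-1}}\Big\}.
\]
\end{theorem}

The one-bit case of the protocol, combined with randomized response, is optimal under privacy.

\begin{theorem}\label{thm:priv}
Let $d\ge2$, $n\ge1$, $\eps\in(0,1]$, and $\alpha_*=\min\{1,(n\eps^2)^{-1/\max\{2,d-1\}}\}$. Then
\[
c_d\,\alpha_*\le\cR^*_{\rm priv}(n,\eps)\le C_d\log^5(2+n\eps^2)\,\alpha_* .
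\]
\end{theorem}

Interactive protocols achieve $n^{-1/2}$ with one bit per player. Ignoring logarithmic factors, the theorems therefore give the following picture.
\begin{itemize}
\item For $d\le3$, one bit per player achieves $n^{-1/2}$ without interaction.
\item For $d=4$, one bit gives $n^{-1/3}$, and $\frac12\log_2n$ bits give $n^{-1/2}$.
\item For $d\ge5$ there are two elbows. The risk falls exponentially in $\ell$ until $\ell\approx(1-\frac2d)\log_2n$, where it equals $n^{-2/d}$. It then falls polynomially in $\ell$, and reaches $n^{-1/2}$ at $\ell\approx n^{d/4-1}$.
\end{itemize}
We do not optimize the logarithmic factors or the dependence of the constants on $d$. Theorem~\ref{thm:ub} uses public randomness, and we leave the private-coin rate open. Theorem~\ref{thm:priv} also holds with private coins if messages may be long, since each player can draw its own part of $U$ and send it along.

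\paragraph{Localize, quantize and simulate.}
The referee estimates $F$ uniformly and then minimizes the estimate. Each loss is written as a sum of levels, and the level of amplitude $\delta$ is cut into cells of side $\sqrt\delta$. A player watches a random set of cells, chosen so that it typically contains about one cell of a prescribed complexity. The player describes that cell by an index and a sign. The variance of this description is governed by a mixed $\ell_1$--$\ell_2$ norm, and the main work is to bound this norm for all convex functions at once.

\paragraph{Wavelets and wedges.}
Wavelets make a point sample sparse, but they do not make a convex function sparse. A kink along a hyperplane has about $\delta^{1-d}$ significant wavelet coefficients at scale $\delta$, although it has only $d$ parameters. We therefore split each cell by the direction of its frequencies, into $2^{\ell-1}$ wedges per octave. The index in the message names a wedge, and this is the source of the factor $2^\ell$ in the rate.

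\subsection{Prior work}
The closest upper bound is that of~\cite{STU17}: excess risk $\tilde O((n\eps^2)^{-1/(d+1)})$ under noninteractive LDP, and $\tilde O((n\eps^2)^{-1/2})$ when $d=1$. Wang, Gaboardi, Smith, and Xu~\cite{WGSX20} obtained other bounds for highly smooth losses and for generalized linear losses. The lower bound of~\cite{DF20} is based on pairs of distributions with nearly matching moments. We also match moments, but we combine this with the smoothing property of the Radon transform to obtain the exact exponent. Edmonds, Nikolov, and Ullman~\cite{ENU20} characterized the noninteractive private estimation of linear queries by a factorization norm. Our one-bit protocol can be read as a factorization mechanism for evaluating convex functions.

Under communication constraints, Salehkaleybar, Sharifnassab, and Golestani~\cite{SSG21} studied smooth losses with a strongly convex population loss. With messages of at least logarithmic length, their multi-resolution estimator finds the minimizer to within about $(n\ell)^{-1/d}$, and they proved a matching lower bound. Our lower bound $(n\ell)^{-2/d}$ is a variant of theirs, included for completeness. For Lipschitz losses without convexity, the same authors obtained excess risk about $(n\ell)^{-1/d}$~\cite{SSG24}. Theorem~\ref{thm:ub} shows that convexity alone doubles this exponent, up to the parametric rate.

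\paragraph{Other works and borrowed tools.}
The method of~\cite{ACST21} was extended to regression and to several samples per player in~\cite{YGH25}. Whether interaction is needed for one-bit mean estimation was asked in~\cite{LS26}; see~\cite{Mia26}.

Our rule of reporting only when exactly one cell is selected comes from the simulation protocol of~\cite{ACT20b}, and our information bound follows the chi-square contraction method of~\cite{ACT20a}. Encoding a vector by the sign of a random projection is standard; see, for example,~\cite{DJW14}. That about $\delta^{-d/2}$ pieces describe a convex function to accuracy $\delta$ goes back to Dudley~\cite{Dud74} and Bronshtein~\cite{Bro76}. We obtain smooth pieces from the self-concordance of a log-Laplace transform, as in the entropic barrier of Bubeck and Eldan~\cite{BE15}, together with a partition of unity for a slowly varying metric~\cite[\S18.4]{Hor85}. Frequency wedges are familiar from curvelets~\cite{CD04}.

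\section{Preliminaries}\label{sec:prelim}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $d$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or the volume of a set, and $\partial_v$ is the derivative in direction $v$. The Fourier transform is $\hat u(\xi)=\int u(x)e^{-2\pi\ii\ip\xi x}dx$.

\subsection{Cells and wedges}
\paragraph{Cells.} Fix a smooth $\chi\ge0$ supported in $(-1,1)^d$ with $\sum_{c\in\Z^d}\chi(\cdot-c)=1$. At level $j\ge0$, put $\delta_j=2^{-j}$, $r_j=\sqrt{\delta_j}$, and $\chi_c(x)=\chi(x/r_j-c)$. Let $\cC_j$ be the set of $c$ for which $\chi_c$ does not vanish on all of $\cX$. We call its elements \emph{cells}. We have $|\cC_j|\lesssim\delta_j^{-d/2}$, and at most $2^d$ of the $\chi_c$ are nonzero at any point.

\paragraph{Wedges.} Put $\theta=2^{-\ell/(d-1)}$. Partition the unit sphere into at most $2^{\ell-1}$ sets $A_1,A_2,\dots$ of positive measure and diameter $\lesssim\theta$, for instance the Voronoi cells of a suitable net. Define the \emph{shells} $R_0=\{|\xi|<1\}$ and $R_m=\{2^{m-1}\le|\xi|<2^m\}$ for $m\ge1$. The \emph{wedges} are the sets $\omega_{m,t}=\{\xi\in R_m:\xi/|\xi|\in A_t\}$. Define the norm
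\[
\|u\|_*=\sum_{\omega}|\omega|^{1/2}\,\|\hat u\|_{L^2(\omega)},
\]
where the sum is over all wedges.

\subsection{Smoothing a convex function}
Let $f\colon\R^d\to\R$ be convex and $1$-Lipschitz. Its Moreau envelope $\bar f(p)=\min_y\{f(y)+\frac12|y-p|^2\}$ is also convex and $1$-Lipschitz. For $\delta\in(0,1]$, set
\begin{equation}\label{eq:smooth}
f^{(\delta)}(x)=\delta\log\int_{\R^d}\exp\Big(\frac{\bar f(x+q)-|q|^2/2}{\delta}\Big)dq .
\end{equation}
The \emph{levels} of $f$ are
\[
g_0=f^{(1)},\qquad g_j=\frac{f^{(\delta_j)}-f^{(\delta_{j-1})}}{\delta_j}\quad(j\ge1).
\]
Thus $f^{(\delta_J)}=\sum_{j\le J}\delta_jg_j$.

\subsection{Assumptions}
For the upper bounds we make two assumptions, both without loss of generality.
\begin{enumerate}
\item Each $f\in\cF$ is convex and $1$-Lipschitz on all of $\R^d$. To arrange this, extend it by $x\mapsto\min_{y\in\cX}\{f(y)+|x-y|\}$.
\item $d\ge3$. For $d=2$, add a dummy coordinate. The claimed rates for $d=2$ and $d=3$ are the same.
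\end{enumerate}
In the lower bounds we silently subtract $f(0)$ from each loss, which does not affect the excess risk.

\subsection{Optimization with interaction}
Suppose that each player is told the current iterate of projected stochastic gradient descent. It can return one unbiased bit for a publicly chosen random coordinate of a subgradient. This gives excess risk $\lesssim n^{-1/2}$, or $\lesssim(n\eps^2)^{-1/2}$ after randomized response; see~\cite{DJW14,ACMT21}. A noninteractive player does not know where the gradient will be needed, and so must describe its whole loss.

\section{Algorithms}\label{sec:algo}
The protocol has three components.

\paragraph{(i) Convexity-induced sparsity.} The following claim is proved in Appendix~\ref{app:sparse}.

\begin{claim}\label{clm:sparse}
Let $d\ge3$. There is a constant $C=C(d)$ such that the levels of every $f\in\cF$ satisfy the following.
\begin{enumerate}
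\item[(a)] For $J\ge1$, $\ \sup_{\cX}\big|f-\sum_{j\le J}\delta_jg_j\big|\le CJ2^{-J}$.
\item[(b)] For $j\ge0$,
\[
\sum_{c\in\cC_j}\big(1+\|\chi_cg_j\|_*^2\big)\le V_j:=C(j+1)^2\big(\delta_j^{-d/2}+2^{-\ell}\delta_j^{1-d}\big).
\]
\item[(c)] For $j\ge0$ and $c\in\cC_j$, $\ |\widehat{\chi_cg_j}(\xi)|\le C(j+1)(\delta_j|\xi|)^{-d-1}$.
\end{enumerate}
\end{claim}

\paragraph{(ii) Vector quantization.} Regard $L^2(\R^d;\mathbb C)$ as a real Hilbert space with inner product $\operatorname{Re}\int a\bar b$. Let $W$ be an isonormal Gaussian process on it, so that the $W(a)$ are centered and jointly Gaussian with covariance given by the inner product. Put $e_x(\xi)=e^{-2\pi\ii\ip\xi x}$.

Given a shell $m$, a bound $B$, and a function $u$ with $\|u\|_*\le B$, the randomized map $\textsc{Quantize}(u,m,B,W)$ acts as follows.
\begin{itemize}
\item For each $t$, with probability $|\omega_{m,t}|^{1/2}\|\hat u\|_{L^2(\omega_{m,t})}/B$, it outputs $(t,\sigma)$ with $\sigma=\operatorname{sign}W(\hat u\one_{\omega_{m,t}})$.
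\item With the remaining probability, it outputs $t=1$ and a fair random sign $\sigma$.
\end{itemize}
These choices are made independently of $W$. The output fits in $\ell$ bits.

\begin{claim}\label{clm:quant}
If $(t,\sigma)$ is the output and $\omega=\omega_{m,t}$, then for every $x$,
\[
\E\Big[\sqrt{\tfrac\pi2}\,B\,\sigma\,\frac{W(e_x\one_\omega)}{|\omega|^{1/2}}\Big]=\operatorname{Re}\int_{R_m}\hat u(\xi)e^{2\pi\ii\ip\xi x}d\xi .
\]
\end{claim}
\begin{proof}
For $a\ne0$ we have $\E[W(b)\operatorname{sign}W(a)]=\sqrt{2/\pi}\,\ip ab/\|a\|$. Apply this with $a=\hat u\one_\omega$ and $b=e_x\one_\omega$, multiply by the probability of choosing $\omega$, and sum over the wedges of $R_m$.
\end{proof}

\paragraph{(iii) Simulation through a window.} A player has no bits left to name a cell. Instead, the public randomness selects a \emph{window} $\cS\subseteq\cC_j$ that contains each cell independently with probability $\beta$. Suppose that the player has $a$ cells to report, where $a\beta\le\frac12$. A given one of them is the only one in the window with probability $\beta(1-\beta)^{a-1}$, and $(1-\beta)^{a-1}\ge\frac12$. The player knows $a$ and corrects for the factor $(1-\beta)^{a-1}$. The referee corrects for $\beta$.

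\paragraph{Combining the ingredients.} Cells can have very different norms, so we sort them into classes and give each class its own window probability. The \emph{class} of a cell $c\in\cC_j$ is the least $k\ge0$ with $\|\chi_cg_j\|_*\le2^k$. A cell of class $k$ contributes at least $4^{k-1}$ to the sum in Claim~\ref{clm:sparse}(b). Hence only classes with $4^{k-1}\le V_j$ occur, and there are at most $4^{1-k}V_j$ cells of class $k$.

\subsection{Single-level estimator}
Fix $J\ge1$ and a level $j\le J$. Let $N_j$ be the number of pairs $(m,k)$ with $0\le m\le(d+1)J$, $k\ge0$, and $4^{k-1}\le V_j$. Then $N_j\lesssim J^2$. The public randomness provides the following, independently for each player:
\begin{itemize}
\item a uniformly random such pair $(m,k)$;
\item a window $\cS\subseteq\cC_j$ with $\beta=4^{k-1}/(2V_j)$;
\item independent isonormal processes $W_c$, $c\in\cC_j$.
\end{itemize}

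\paragraph{Player's side.}
\begin{enumerate}
\item Compute $g_j$, and let $a$ be the number of cells of class $k$.
\item If $\cS$ contains exactly one cell $c$ of class $k$, send
\[
(t,\sigma)=\textsc{Quantize}\big((1-\beta)^{1-a}\chi_cg_j,\ m,\ 2^{k+1},\ W_c\big).
\]
The call is valid because $a\beta\le\frac12$.
\item Otherwise, send $t=1$ and a fair random sign $\sigma$.
\end{enumerate}

\paragraph{Referee's side.} With $\omega=\omega_{m,t}$, compute for $x\in\cX$
\begin{equation}\label{eq:Z}
Z_j(x)=\frac{N_j}{\beta}\sqrt{\frac\pi2}\;2^{k+1}\,\sigma\sum_{c\in\cS:\ \chi_c(x)\ne0}\frac{W_c(e_x\one_\omega)}{|\omega|^{1/2}} .
\end{equation}

\paragraph{Result.} Up to a small high-frequency error, $Z_j(x)$ is an unbiased estimate of $g_j(x)$. Its second moment is $\lesssim J^4V_j$ (Lemma~\ref{lem:single}).

\subsection{Multi-level estimator}\label{sec:multi}
Let $\alpha=2^{-J}$, $\ell_0=\min\{\ell,dJ\}$, and $K=\lfloor\ell/\ell_0\rfloor$.

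\paragraph{Player's side.} Repeat the following $K$ times, with fresh public and private randomness. Draw a public level $j$ uniformly from $\{0,\dots,J\}$, and send the single-level message for level $j$, with the wedges defined for $\ell_0$ bits.

\paragraph{Referee's side.}
\begin{enumerate}
\item For each player $i$, let $\hat f_i(x)$ be the average of $(J+1)\delta_jZ_j(x)$ over its $K$ messages.
\item Let $\mathcal G=\cX\cap(\alpha\Z)^d$ and $G=\lceil8\log(|\mathcal G|/\alpha)\rceil$. Form $G$ disjoint groups of $\lfloor n/G\rfloor$ players. For $x\in\mathcal G$, let $\hat F(x)$ be the median of the group averages of $\hat f_i(x)$.
\item Output a minimizer $\hat x$ of $\hat F$ on $\mathcal G$.
\end{enumerate}

\paragraph{Result.} When $\alpha$ is of the order of the target rate, this protocol attains Theorem~\ref{thm:ub}. With $\ell=1$ and randomized response applied to $\sigma$, it attains Theorem~\ref{thm:priv}. Both statements are proved in Appendix~\ref{app:analysis}.

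\section{Lower Bounds}\label{sec:lb}
The term $n^{-1/2}$ comes from linear losses. For the other two terms, we place the minimizer near a random location $a$ and make its exact position depend on one hidden sign. The referee may know $a$. The players, however, must choose their channels without knowing it. We use two families, and give the details in Appendix~\ref{app:lb}.
\begin{itemize}
\item \emph{Many bumps.} All players hold the same quadratic, perturbed by about $h^{-d}$ signed bumps of width $h$ and height $h^2$. Each player also has a random linear term, whose mean selects the relevant bump. The referee needs a constant fraction of the signs, which forces $n\ell\gtrsim h^{-d}$ for excess risk of order $h^2$.
\item \emph{One kink.} Each player holds the absolute value of an affine function. Most of the corresponding hyperplanes pass within distance about $h$ of $a$. Their offsets follow one of two laws with matching low moments and different medians. On average over $a$, a message detects the difference with squared Hellinger distance $\lesssim2^\ell h^{d-1}$. This forces $n2^\ell\gtrsim h^{1-d}$ for excess risk of order $h$.
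\end{itemize}

\begin{thebibliography}{WGSX20}\small
\bibitem[ACMT21]{ACMT21} J.~Acharya, C.~L. Canonne, P.~Mayekar, and H.~Tyagi. Information-constrained optimization: can adaptive processing of gradients help? \emph{NeurIPS}, 2021.
\bibitem[ACST21]{ACST21} J.~Acharya, C.~L. Canonne, A.~V. Singh, and H.~Tyagi. Optimal rates for nonparametric density estimation under communication constraints. arXiv:2107.10078, 2021.
\bibitem[ACT20a]{ACT20a} J.~Acharya, C.~L. Canonne, and H.~Tyagi. Inference under information constraints I: Lower bounds from chi-square contraction. \emph{IEEE Trans. Inform. Theory} 66, 2020.
\bibitem[ACT20b]{ACT20b} J.~Acharya, C.~L. Canonne, and H.~Tyagi. Inference under information constraints II: Communication constraints and shared randomness. \emph{IEEE Trans. Inform. Theory} 66, 2020.
\bibitem[BE15]{BE15} S.~Bubeck and R.~Eldan. The entropic barrier: a simple and optimal universal self-concordant barrier. \emph{COLT}, 2015.
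\bibitem[Bor74]{Bor74} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12, 1974.
\bibitem[Bro76]{Bro76} E.~M. Bronshtein. $\eps$-entropy of convex sets and functions. \emph{Siberian Math. J.} 17, 1976.
\bibitem[CD04]{CD04} E.~J. Cand\`es and D.~L. Donoho. New tight frames of curvelets and optimal representations of objects with piecewise $C^2$ singularities. \emph{Comm. Pure Appl. Math.} 57, 2004.
\bibitem[DF20]{DF20} Y.~Dagan and V.~Feldman. Interaction is necessary for distributed learning with privacy or communication constraints. \emph{STOC}, 2020.
\bibitem[DJW14]{DJW14} J.~C. Duchi, M.~I. Jordan, and M.~J. Wainwright. Privacy aware learning. \emph{J. ACM} 61, 2014.
\bibitem[Dud74]{Dud74} R.~M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory} 10, 1974.
\bibitem[ENU20]{ENU20} A.~Edmonds, A.~Nikolov, and J.~Ullman. The power of factorization mechanisms in local and central differential privacy. \emph{STOC}, 2020.
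\bibitem[H\"or85]{Hor85} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.
\bibitem[LS26]{LS26} I.~Lau and J.~Scarlett. Open problem: Is interaction necessary for order-optimal 1-bit mean estimation? arXiv:2607.02896, 2026.
\bibitem[Mia26]{Mia26} Y.~Miao. Universal refinement without interaction: Order-optimal 1-bit mean estimation. arXiv:2607.24358, 2026.
\bibitem[Nat86]{Nat86} F.~Natterer. \emph{The Mathematics of Computerized Tomography}. Wiley, 1986.
\bibitem[NN94]{NN94} Y.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem[SSG21]{SSG21} S.~Salehkaleybar, A.~Sharifnassab, and S.~J. Golestani. One-shot federated learning: Theoretical limits and algorithms to achieve them. \emph{J. Mach. Learn. Res.} 22, 2021.
\bibitem[SSG24]{SSG24} A.~Sharifnassab, S.~Salehkaleybar, and S.~J. Golestani. Order optimal bounds for one-shot federated learning over non-convex loss functions. \emph{IEEE Trans. Inform. Theory}, 2024.
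\bibitem[STU17]{STU17} A.~Smith, A.~Thakurta, and J.~Upadhyay. Is interaction necessary for distributed private learning? \emph{IEEE Symposium on Security and Privacy}, 2017.
\bibitem[WGSX20]{WGSX20} D.~Wang, M.~Gaboardi, A.~Smith, and J.~Xu. Empirical risk minimization in the non-interactive local model of differential privacy. \emph{J. Mach. Learn. Res.} 21, 2020.
\bibitem[YGH25]{YGH25} D.~Yuan, T.~Guo, and Z.~Huang. Distributed nonparametric estimation: from sparse to dense samples per terminal. arXiv:2501.07879, 2025.
\end{thebibliography}

\appendix

\section{Useful facts}

\begin{fact}[Borell's lemma~\cite{Bor74}]\label{fact:borell}
If $L$ is a centered affine function of a random vector with a log-concave density, then $\E|L|^k\le C_k(\E L^2)^{k/2}$ for every $k\ge2$, where $C_k$ depends only on $k$.
\end{fact}

\begin{fact}[{\cite[Theorem 2.1.1]{NN94}}]\label{fact:sc}
Let $\Phi$ be a smooth convex function on $\R^d$, and write $\|v\|_x^2=\partial_v^2\Phi(x)$. Suppose that $|\partial_v^3\Phi(x)|\le2\kappa\|v\|_x^3$ for all $x,v$. If $\tau=\kappa\|x-y\|_y<1$, then
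\[
(1-\tau)^2\nabla^2\Phi(y)\preceq\nabla^2\Phi(x)\preceq(1-\tau)^{-2}\nabla^2\Phi(y).
\]
\end{fact}

\begin{fact}\label{fact:hell}
For densities $p,p'$, let $h^2(p,p')=\int(\sqrt p-\sqrt{p'})^2$. Then $h^2(p,p')\le\int(p-p')^2/(p+p')$. The total variation distance is at most $h$, and $h^2$ is subadditive over product measures.
\end{fact}

\section{Proof of the sparsity claim}\label{app:sparse}
We first show that the smoothing~\eqref{eq:smooth} comes with a metric in which its derivatives are bounded. We then bound $\|\cdot\|_*$ for one bump adapted to this metric, and finally integrate over bumps.

\subsection{The local metric}
Fix $f\in\cF$ and $\delta\in(0,1]$, and define
\[
S_\delta=\frac{\partial f^{(\delta)}}{\partial\delta},\qquad H=I+\nabla^2f^{(\delta)},\qquad M=\frac H\delta,\qquad\|v\|_x^2=v^\top M(x)v .
\]

\begin{lemma}\label{lem:metric}
The function $f^{(\delta)}$ is smooth, convex, and $1$-Lipschitz. Moreover, the following hold on $\R^d$.
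\begin{enumerate}
\item[(a)] $I\preceq H\preceq(C/\delta)I$, where $C=C(d)$.
\item[(b)] $|f^{(\delta)}-f|\lesssim\delta\log(e/\delta)$ and $|S_\delta|\lesssim\log(e/\delta)$.
\item[(c)] $|\partial_v^kS_\delta(x)|\lesssim\|v\|_x^k$ for $1\le k\le d+1$, and $|\partial_v^kf^{(\delta)}(x)|\lesssim\delta\|v\|_x^k$ for $2\le k\le d+1$.
\item[(d)] There is $\rho=\rho(d)\in(0,1)$ such that $\|x-y\|_y\le\rho$ implies $\frac12M(y)\preceq M(x)\preceq2M(y)$.
\item[(e)] For every cube $Q$ of side $r\le10$, $\ \int_Q\operatorname{tr}H\lesssim r^{d-1}$ and $\int_Q\det H\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\bar f$ is convex and $1$-Lipschitz, so is $f^{(\delta)}$, by~\eqref{eq:smooth} and H\"older's inequality. In particular $H\succeq I$. Substituting $p=x+q$ gives
\[
\Phi(x):=\frac{f^{(\delta)}(x)+|x|^2/2}{\delta}=\log\int\exp\Big(\frac{\ip px+\bar f(p)-|p|^2/2}{\delta}\Big)dp .
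\]
Thus $\Phi$ is a log-Laplace transform that is finite everywhere, and so it is smooth. Let $\mu_x$ be the law of $p$ with density proportional to the integrand. Then $M(x)=\nabla^2\Phi(x)=\operatorname{Cov}_{\mu_x}(p)/\delta^2$.

\emph{The law $\mu_x$.} Fix $x$ and put
\[
D(q)=f(x)+\tfrac12|q|^2-\bar f(x+q)=\sup_y\big\{f(x)-f(y)+\ip{y-x}q-\tfrac12|y-x|^2\big\}.
\]
This function is convex. Taking $y=x$ shows that $D\ge0$. Since $\bar f(x+q)\le f(x)+|q|$, we have $D(q)\ge|q|$ for $|q|\ge4$. If $q_0$ is a subgradient of $f$ at $x$, then $f(x)-f(y)\le-\ip{y-x}{q_0}$, and therefore $D(q)\le\frac12|q-q_0|^2$.

Let $T=D/\delta$ and $Z=\int e^{-T}dq$. Under $\mu_x$, the vector $q=p-x$ has the log-concave density $e^{-T}/Z$. Also,
\begin{equation}\label{eq:Zbounds}
f^{(\delta)}(x)=f(x)+\delta\log Z,\qquad(2\pi\delta)^{d/2}\le Z\lesssim1 .
\end{equation}
For $|q|\ge4$ we have $e^{-T}\le e^{-2/\delta}e^{-|q|/2}$. Hence $\E|q|^2\lesssim1+\delta^{-d/2}e^{-2/\delta}\lesssim1$, which proves (a).

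The function $T$ is convex and vanishes at $q_0$, so $|\{T\le t\}|\le t^d|\{T\le1\}|$ for $t\ge1$. Since $Z\ge e^{-1}|\{T\le1\}|$,
\begin{equation}\label{eq:Tmom}
\E T^2\le e\sum_{t\ge0}(t+1)^{d+2}e^{-t}\lesssim1 .
\end{equation}
Differentiating the identity in~\eqref{eq:Zbounds} gives $S_\delta(x)=\log Z+\E T$. This is the differential entropy of $\mu_x$. Part (b) follows.

\emph{Derivatives.} Let $L=\ip{p-\E p}v/\delta$ and $\Lambda(t)=\log\E e^{tL}$, with expectations under $\mu_x$. Then $\E L^2=\|v\|_x^2$, and $\mu_{x+tv}$ has density $e^{tL-\Lambda(t)}$ with respect to $\mu_x$. Consequently $\partial_v^k\Phi(x)=\Lambda^{(k)}(0)$ for $k\ge2$. Computing the entropy of $\mu_{x+tv}$ gives
\[
S_\delta(x+tv)=\log Z+\frac{\E[Te^{tL}]}{\E e^{tL}}+\Lambda(t)-t\Lambda'(t).
\]
For $k\ge1$, the $k$th derivatives at $t=0$ of this expression and of $\Lambda$ are fixed polynomials in the moments $\E L^i$ and $\E[TL^i]$. Each monomial has total degree $k$ in $L$. By Fact~\ref{fact:borell}, \eqref{eq:Tmom}, and Cauchy--Schwarz, these derivatives are $\lesssim\|v\|_x^k$. This proves (c), because $\partial_v^kf^{(\delta)}=\delta\partial_v^k\Phi$ for $k\ge3$ and $0\le\partial_v^2f^{(\delta)}\le\delta\|v\|_x^2$. The bound on $\partial_v^3\Phi$ and Fact~\ref{fact:sc} give (d).

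\emph{Integrals.} The divergence theorem and $|\nabla f^{(\delta)}|\le1$ give $\int_Q\operatorname{tr}H\le dr^d+2dr^{d-1}$. The map $x\mapsto x+\nabla f^{(\delta)}(x)$ is injective, has Jacobian matrix $H$, and moves each point by at most $1$. Hence $\int_Q\det H\le(r+2)^d$.
\end{proof}

\subsection{Key lemmas}

\begin{lemma}[One bump]\label{lem:bump}
Let $M$ be a symmetric matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_d\ge1$. Let $b$ be smooth and supported in the unit ball, with all partial derivatives of order at most $d+1$ bounded by $1$. Then $u(x)=b(M^{1/2}(x-y))$ satisfies
\[
\|u\|_*\lesssim\big(1+\theta\sqrt{\lambda_1/\lambda_d}\big)^{(d-1)/2}.
\]
\end{lemma}

\begin{proof}
Let $E=\{\xi:|M^{-1/2}\xi|\le1\}$, an ellipsoid with semi-axes $\sqrt{\lambda_i}$. Integration by parts gives
\[
|\hat u(\xi)|\lesssim|E|^{-1}(1+|M^{-1/2}\xi|)^{-d-1}\lesssim|E|^{-1}\sum_{t\ge0}2^{-(d+1)t}\one_{2^tE}(\xi).
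\]
Let $E_t$ be the union of the wedges that meet $2^tE$. By the triangle inequality and Cauchy--Schwarz,
\begin{equation}\label{eq:bump}
\|u\|_*\lesssim|E|^{-1}\sum_t2^{-(d+1)t}\sum_\omega|\omega|^{1/2}|\omega\cap2^tE|^{1/2}\le|E|^{-1}\sum_t2^{-(d+1)t}|E_t|^{1/2}|2^tE|^{1/2}.
\end{equation}
Wedges in $R_0$ lie inside $E$, because $\lambda_d\ge1$. For any other wedge $\omega$, take $\xi\in\omega\cap2^tE$ and $\xi'\in\omega$. Then $|\xi'|\le2|\xi|$. The point $\xi'$ is within distance $\lesssim\theta|\xi'|\lesssim\theta2^t\sqrt{\lambda_1}$ of the point $(|\xi'|/|\xi|)\xi$, which lies in $2^{t+1}E$. So $E_t$ lies in a box, aligned with the axes of $E$, whose sides are $\lesssim2^t(\sqrt{\lambda_i}+\theta\sqrt{\lambda_1})$. Therefore
\[
|E_t|\lesssim2^{td}|E|\prod_{i=1}^d\big(1+\theta\sqrt{\lambda_1/\lambda_i}\big).
\]
The factor with $i=1$ is at most $2$. Substituting in~\eqref{eq:bump} and summing over $t$ proves the lemma.
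\end{proof}

Call a smooth function $g$ \emph{$A$-tame} on a set if $|\partial_v^kg(x)|\le A\|v\|_x^k$ for all $x$ in the set, all $v$, and all $0\le k\le d+1$. By the Leibniz rule, the product of an $A$-tame and an $A'$-tame function is $O(AA')$-tame. By the chain rule, the reciprocal of an $O(1)$-tame function that is $\gtrsim1$ is $O(1)$-tame.

\begin{lemma}[All bumps]\label{lem:all}
Let $d\ge3$, $j\ge0$, and $\delta\in[\delta_j,2\delta_j]$ with $\delta\le1$. If $g$ is $A$-tame on $[-3,3]^d$, then each $\chi_cg$ with $c\in\cC_j$ is $O(A)$-tame on $\R^d$, and
\[
\sum_{c\in\cC_j}\|\chi_cg\|_*^2\lesssim A^2\big(\delta^{-d/2}+2^{-\ell}\delta^{1-d}\big).
\]
\end{lemma}

\begin{proof}
Since $\|v\|_x\ge|v|/\sqrt\delta$, each $\chi_c$ is $O(1)$-tame. It is supported in $[-3,3]^d$, so the first assertion follows.

\emph{A partition of unity.} Take $\rho$ from Lemma~\ref{lem:metric}(d). Fix a smooth $b$ with $0\le b\le1$ that equals $1$ on the ball of radius $\rho/2$ and is supported in the ball of radius $\rho$. Define
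\[
b_y(x)=b\big(M(y)^{1/2}(x-y)\big),\qquad B(x)=\int b_y(x)\sqrt{\det M(y)}\,dy .
\]
If $\|x-y\|_x\le\rho/3$, then $M(y)$ and $M(x)$ agree within a factor of $2$, and so $b_y(x)=1$. These $y$ form a set of volume $\asymp(\det M(x))^{-1/2}$. Hence $B\gtrsim1$.

Conversely, suppose that $x$ lies in the support of $b_y$. Then $M(x)$ and $M(y)$ again agree within a factor of $2$. So $\|x-y\|_x\le\sqrt2\rho$, and $|\partial_v^kb_y(x)|\lesssim\|v\|_y^k\lesssim\|v\|_x^k$. Differentiating under the integral shows that $B$ is $O(1)$-tame, and hence so is $1/B$.

\emph{One cell.} Write
\[
\chi_cg=\int u_y\sqrt{\det M(y)}\,dy,\qquad u_y=\frac{\chi_c\,g\,b_y}{B}.
\]
Each $u_y$ is $O(A)$-tame, and on its support $\|v\|_x\le\sqrt2\|v\|_y$. Thus $z\mapsto u_y(y+M(y)^{-1/2}z)$ is supported in the unit ball and has directional derivatives $\lesssim A$ up to order $d+1$. By polarization, the same holds for its partial derivatives.

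Let $\lambda(y)$ be the largest eigenvalue of $H(y)$. Since $H\succeq I$, we have $M(y)\succeq I$, and the condition number of $M(y)$ is at most $\lambda(y)$. Lemma~\ref{lem:bump} gives $\|u_y\|_*\lesssim A(1+\theta\sqrt{\lambda(y)})^{(d-1)/2}$.

The support of $b_y$ lies within distance $\sqrt\delta\le\sqrt2r_j$ of $y$. So $u_y=0$ unless $y$ belongs to $Q_c=r_j(c+[-3,3]^d)$. By Minkowski's inequality and Cauchy--Schwarz,
\[
\|\chi_cg\|_*^2\lesssim A^2\delta^{-d}\Big(\int_{Q_c}(1+\theta\sqrt\lambda)^{\frac{d-1}2}\sqrt{\det H}\Big)^2\le A^2\delta^{-d}\int_{Q_c}(1+\theta\sqrt\lambda)^{d-1}\int_{Q_c}\det H .
\]
Since $d\ge3$, Lemma~\ref{lem:metric}(a) gives $\lambda^{(d-1)/2}\lesssim\delta^{-(d-3)/2}\operatorname{tr}H$. Using Lemma~\ref{lem:metric}(e) and $\theta^{d-1}=2^{-\ell}$, we get
\[
\int_{Q_c}(1+\theta\sqrt\lambda)^{d-1}\lesssim\delta^{d/2}+2^{-\ell}\delta^{-\frac{d-3}2}\delta^{\frac{d-1}2}=\delta^{d/2}+2^{-\ell}\delta .
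\]

\emph{All cells.} The cubes $Q_c$ have bounded overlap and lie in $[-5,5]^d$. By Lemma~\ref{lem:metric}(e), $\sum_c\int_{Q_c}\det H\lesssim1$. Summing the bound for one cell finishes the proof.
\end{proof}

\subsection{Concluding the proof of Claim~\ref{clm:sparse}}
Part (a) is Lemma~\ref{lem:metric}(b) with $\delta=\delta_J$.

By Lemma~\ref{lem:metric} and $f(0)=0$, the function $g_0=f^{(1)}$ is $O(1)$-tame on $[-3,3]^d$ for the metric with $\delta=1$. For $j\ge1$,
\[
g_j=-\frac1{\delta_j}\int_{\delta_j}^{2\delta_j}S_\delta\,d\delta ,
\]
and each $S_\delta$ in this average is $O(j+1)$-tame for its own metric. The map $g\mapsto(\sum_c\|\chi_cg\|_*^2)^{1/2}$ is a seminorm. So Lemma~\ref{lem:all}, Minkowski's inequality, and $|\cC_j|\lesssim\delta_j^{-d/2}$ give (b).

Finally, Lemma~\ref{lem:metric}(a) gives $\|v\|_x\lesssim|v|/\delta$. Hence $|\partial_v^{d+1}(\chi_cg_j)|\lesssim(j+1)(|v|/\delta_j)^{d+1}$. The function $\chi_cg_j$ is supported in $[-3,3]^d$, so integrating by parts in the direction of $\xi$ gives (c). \qed

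\section{Analysis of the estimators}\label{app:analysis}

\subsection{Single-level estimator}
\begin{lemma}\label{lem:single}
For fixed $f\in\cF$, $x\in\cX$, and $j\le J$,
\[
|\E Z_j(x)-g_j(x)|\lesssim(j+1)\delta_j^{-d-1}2^{-(d+1)J},\qquad\E Z_j(x)^2\lesssim J^4V_j .
\]
\end{lemma}

\begin{proof}
Condition on $(m,k)$ and $\cS$, and consider the term of a cell $c$ in~\eqref{eq:Z}. Unless $c$ is the only cell of class $k$ in $\cS$, the message is independent of $W_c$, and the term has mean zero. A given cell of class $k$ is the only one in $\cS$ with probability $\beta(1-\beta)^{a-1}$. In that case Claim~\ref{clm:quant} applies, and the two correction factors cancel this probability. So
\[
\E[Z_j(x)\mid m,k]=N_j\sum_{\substack{c\text{ of class }k\\ \chi_c(x)\ne0}}\operatorname{Re}\int_{R_m}\widehat{\chi_cg_j}(\xi)e^{2\pi\ii\ip\xi x}d\xi .
\]
Averaging over $(m,k)$ gives
\[
\E Z_j(x)=\sum_{c:\ \chi_c(x)\ne0}\operatorname{Re}\int_{|\xi|<2^{(d+1)J}}\widehat{\chi_cg_j}(\xi)e^{2\pi\ii\ip\xi x}d\xi .
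\]
Without the frequency cutoff, the right-hand side equals $\sum_c\chi_c(x)g_j(x)=g_j(x)$. The sum has at most $2^d$ terms, so Claim~\ref{clm:sparse}(c) bounds the difference as stated.

For the second moment, note that $\sigma^2=1$, and that $(m,k,\cS,t)$ is independent of the processes $W_c$. Given $(m,k,\cS,t)$, the sum in~\eqref{eq:Z} is a sum of independent standard Gaussians. Given $(m,k)$, its expected number of terms is at most $2^d\beta$. Hence
\[
\E[Z_j(x)^2\mid m,k]\le\frac\pi2N_j^2\,\frac{4^{k+1}2^d}{\beta}=16\pi\,2^dN_j^2V_j\lesssim J^4V_j .\qedhere
\]
\end{proof}

\subsection{Multi-level estimator}
Let $\tilde f(x)=(J+1)\delta_jZ_j(x)$ be the estimate from one message with a uniformly random level. By Lemma~\ref{lem:single} and Claim~\ref{clm:sparse}(a),
\begin{equation}\label{eq:bias}
\big|\E[\tilde f(x)\mid f]-f(x)\big|\lesssim J\alpha+\sum_{j\le J}(j+1)2^{jd-(d+1)J}\lesssim J\alpha .
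\end{equation}
Since $\alpha\le\delta_j\le1$ and $d\ge3$,
\begin{equation}\label{eq:second}
\E[\tilde f(x)^2\mid f]\lesssim J^6\max_{j\le J}\delta_j^2V_j\lesssim J^8\big(1+\alpha^{2-d/2}+2^{-\ell_0}\alpha^{3-d}\big).
\end{equation}
Given $f_i$, the $K$ estimates of player $i$ are independent, and their common mean is $O(1)$ by~\eqref{eq:bias}. We have $K\ge\max\{1,\ell/(2dJ)\}$ and $2^{-\ell_0}\le2^{-\ell}+\alpha^d$. The law of total variance gives
\[
\operatorname{Var}\hat f_i(x)\le s^2,\qquad\text{where}\quad s^2\asymp J^9\Big(1+\frac{\alpha^{2-d/2}}{\ell}+\frac{\alpha^{3-d}}{2^\ell}\Big).
\]

Suppose that $n\ge G$, and recall that $G\lesssim J$. The $\hat f_i(x)$ are i.i.d. By Chebyshev's inequality, each group average is within $2s/\sqrt{\lfloor n/G\rfloor}$ of its mean with probability at least $3/4$. By Hoeffding's inequality, the median fails to be this close with probability at most $e^{-G/8}\le\alpha/|\mathcal G|$. A union bound and~\eqref{eq:bias} show that, with probability at least $1-\alpha$,
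\[
\max_{\mathcal G}|\hat F-F|\lesssim J\alpha+s\sqrt{J/n}.
\]
The function $F$ is $1$-Lipschitz, every point of $\cX$ is within $\sqrt d\,\alpha$ of $\mathcal G$, and the excess risk never exceeds $2\sqrt d$. Therefore
\begin{equation}\label{eq:risk}
\E\big[F(\hat x)-\min_\cX F\big]\lesssim J\alpha+s\sqrt{J/n}.
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:ub}.} Let $\alpha_*$ be the maximum in the theorem. Choose $J\ge1$ with $\alpha_*/2\le\alpha\le\alpha_*$, so that $J\lesssim\log(2n)$. If $n<G$, then $n\lesssim1$ and the bound is trivial. Otherwise, \eqref{eq:risk} is
\[
\lesssim J^5\Big(\alpha+n^{-1/2}+\alpha^{1-\frac d4}(n\ell)^{-1/2}+\alpha^{\frac{3-d}2}(n2^\ell)^{-1/2}\Big).
\]
By the definition of $\alpha_*$, we have $n^{-1/2}\le\alpha_*$, $(n\ell)^{-1/2}\le\alpha_*^{d/4}$, and $(n2^\ell)^{-1/2}\le\alpha_*^{(d-1)/2}$. So each term in the parentheses is $\lesssim\alpha_*$. \qed

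\paragraph{Proof of the upper bound in Theorem~\ref{thm:priv}.} Take $\ell=1$, so that the message consists of the sign $\sigma$ alone. The player flips it with probability $1/(1+e^\eps)$, which is $\eps$-LDP for every value of $U$. The referee multiplies the received sign by $(e^\eps+1)/(e^\eps-1)\lesssim1/\eps$.

The mean of the estimate is unchanged, and~\eqref{eq:second} now gives $s^2\asymp J^8\eps^{-2}\alpha^{3-d}$. Choose $J\ge1$ with $\alpha_*/2\le\alpha\le\alpha_*$, so that $J\lesssim\log(2+n\eps^2)$. If $n\eps^2\le1$ or $n<G$, then $\alpha_*\gtrsim1$ and the bound is trivial. Otherwise $(n\eps^2)^{-1/2}=\alpha_*^{(d-1)/2}$, and~\eqref{eq:risk} is $\lesssim J^5\alpha_*$. \qed

\section{Proof of lower bounds}\label{app:lb}
Throughout this appendix, $d\ge2$ and a noninteractive protocol is fixed.

\subsection{Reduction to testing}
\begin{lemma}\label{lem:test}
Let $a$ be random and independent of $U$, and let $P_{a,+},P_{a,-}$ be distributions on $\cF$. Suppose that, for every $a$, no point of $\cX$ has excess risk less than $\gamma$ under both. Let $h_i^2(a,U)$ be the squared Hellinger distance between the two laws of $Y_i$ given $U$. If $\sum_i\E h_i^2(a,U)\le1/4$, then the worst-case excess risk is at least $\gamma/4$.
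\end{lemma}

\begin{proof}
Given $a$ and $U$, the messages are independent under each hypothesis. Let $\tau(a,U)$ be the total variation distance between their two joint laws. By Fact~\ref{fact:hell} and Jensen's inequality, $\E\tau\le1/2$. The probabilities that $\hat x$ has excess risk at least $\gamma$, under the two hypotheses, sum to at least $1-\tau$. Average over $a$, $U$, and the hypothesis.
\end{proof}

\subsection{The parametric term}\label{app:param}
Under $P_\pm$, let the loss be $x_1$ with probability $(1\pm\gamma)/2$ and $-x_1$ otherwise, where $\gamma\le1$. The excess risks are $\gamma(1\pm x_1)$, and they cannot both be less than $\gamma$. Let $q,q'$ be the densities of a message under the two losses. Fact~\ref{fact:hell} gives
\[
h_i^2\le\gamma^2\int\frac{(q-q')^2}{q+q'}\le2\gamma^2 .
\]
Under $\eps$-LDP we have $|q-q'|\le\frac\eps2(q+q')$, and the bound improves to $\gamma^2\eps^2/2$. Lemma~\ref{lem:test} gives $\cR^*(n,\ell)\gtrsim n^{-1/2}$ and $\cR^*_{\rm priv}(n,\eps)\gtrsim\min\{1,(n\eps^2)^{-1/2}\}$.

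\subsection{Many bumps}\label{app:bumps}
\paragraph{Construction.} Fix a smooth $\varphi$, supported in the open unit ball, with $\|\nabla^2\varphi\|_{\rm op}\le\frac12$ and $\nabla\varphi(0)=(\kappa,0,\dots,0)$ for some $\kappa>0$. Then $|\nabla\varphi|\le\frac12$. Let $h\le\frac12$ and $\cA=(2h\Z)^d\cap[-\frac12,\frac12]^d$. For $z\in\{\pm1\}^\cA$ and $w\in\{\pm1\}^d$, define
\[
f_{w,z}(x)=\nu\Big(\tfrac12|x|^2-\ip wx+h^2\sum_{b\in\cA}z_b\,\varphi\big(\tfrac{x-b}h\big)\Big),\qquad\nu=\frac1{2\sqrt d+1}.
\]
The bumps have disjoint supports, so the Hessian lies between $\frac\nu2I$ and $\frac{3\nu}2I$. The function is $1$-Lipschitz on $\cX$.

Draw $z$ and $a\in\cA$ uniformly and independently. Player $i$ receives $f_{w_i,z}$, where the $w_i$ are i.i.d.\ given $a$, independent of $z$, and have mean $a$.

\paragraph{The minimizer reveals a sign.} The population loss satisfies $\nabla F(a)=(\nu\kappa hz_a,0,\dots,0)$. By strong convexity, its minimizer $x^*$ over $\R^d$ has $|x^*-a|\le2\kappa h\le\frac12$, so $x^*\in\cX$. Co-coercivity of the gradient gives $\ip{\nabla F(a)}{a-x^*}\ge\frac2{3\nu}|\nabla F(a)|^2$, that is,
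\[
z_a(a_1-x_1^*)\ge\tfrac23\kappa h .
\]
Let $\hat z=\operatorname{sign}(a_1-\hat x_1)$, with ties broken arbitrarily. If $\hat z\ne z_a$, then $|\hat x-x^*|\ge\frac23\kappa h$, and the excess risk is $\gtrsim h^2$.

\paragraph{Information bound.} Fix all the randomness of the protocol. Let $\Theta(z)$ be the table listing the message of each player for each of the $2^d$ values of $w$. It has $2^dn\ell$ bits. The guess $\hat z$ is a function of $\Theta(z)$, $a$, and $w_1,\dots,w_n$. Since $(a,w_1,\dots,w_n)$ is independent of $z$, and the $z_b$ are independent,
\[
I(z_a;\hat z)\le\frac1{|\cA|}\sum_{b\in\cA}I(z_b;\Theta)\le\frac{2^dn\ell}{|\cA|}\ \text{ bits}.
\]
Choose $h\asymp(n\ell)^{-1/d}$ small enough that this is at most $\frac14$. Fano's inequality gives $\Pr[\hat z\ne z_a]\ge\frac15$. Hence $\cR^*(n,\ell)\gtrsim(n\ell)^{-2/d}$.

\subsection{One kink}\label{app:kink}
\paragraph{Construction.} Write $x=(x_1,x')$. For $(s,b)\in\Omega=[-1,1]^{d-1}\times[-d,d]$, let
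\[
f_{s,b}(x)=|x_1+\ip s{x'}-b|/\sqrt d .
\]
This function is convex and $1$-Lipschitz. Let $\Pi$ be the Legendre polynomial of degree $2d+1$. It is odd, it is bounded by $1$ on $[-1,1]$, it is orthogonal there to all polynomials of lower degree, and $\int_0^1\Pi\ne0$.

Let $T_\pm$ have density $\frac12\pm\frac14\Pi$ on $[-1,1]$. These densities are positive and are mirror images of each other. Their unique medians are $\pm m_0$, and $m_0\ne0$ because $\Pr[T_+>0]\ne\frac12$. The difference of the densities is $\psi=\frac12\Pi\one_{[-1,1]}$. Its moments vanish up to order $2d$, so
\begin{equation}\label{eq:psi}
|\hat\psi(\tau)|^2\lesssim\min\{1,|\tau|^{4d+2}\}\le|\tau|^{d-1}.
\end{equation}

Let $h\le\frac12$, and let $a$ be uniform on $[-\frac12,\frac12]^d$. For a constant $\eta\in(0,\frac12]$ chosen below, define $P_{a,\pm}$ as follows.
\begin{itemize}
\item With probability $\eta$, draw $(s,b)$ from the uniform law $Q$ on $\Omega$.
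\item Otherwise, draw $s$ uniformly from $[-1,1]^{d-1}$ and set $b=a_1+\ip s{a'}+hT_\pm$, with $T_\pm$ independent of $s$.
\end{itemize}
In both cases $(s,b)\in\Omega$.

\paragraph{The minimizers are separated.} Let $\Gamma_\pm(z)=\E|z_1+\ip s{z'}-T_\pm|/\sqrt d$. The function $t\mapsto\E|t-T_\pm|$ is minimized only at $\pm m_0$. So the convex function $\Gamma_\pm$ is minimized only at $z_\pm=(\pm m_0,0)$. By compactness of the sphere of radius $|m_0|$ and convexity, there is $c_0=c_0(d)>0$ with
\[
\Gamma_\pm(z)-\Gamma_\pm(z_\pm)\ge c_0|z-z_\pm|\qquad\text{whenever }|z-z_\pm|\ge|m_0| .
\]
Up to an additive constant, the population loss is
\[
F_\pm(x)=(1-\eta)\,h\,\Gamma_\pm\Big(\frac{x-a}h\Big)+\eta F_0(x),
\]
where $F_0$ is $1$-Lipschitz. Take $\eta=\min\{\frac12,\frac{c_0}4\}$, and put $x_\pm=a+hz_\pm\in\cX$. If $|x-x_\pm|\ge|m_0|h$, then $F_\pm(x)-F_\pm(x_\pm)\ge\frac{c_0}4|m_0|h$. Since $|x_+-x_-|=2|m_0|h$, every $x$ is that far from at least one of the two points. So the separation condition of Lemma~\ref{lem:test} holds with $\gamma\asymp h$.

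\paragraph{Upper bound on the average discrepancy.} The next lemma is a form of the smoothing property of the Radon transform~\cite{Nat86}.

\begin{lemma}\label{lem:radon}
For bounded measurable $q\colon\Omega\to\R$, let $\Delta_a(q)=\int q\,dP_{a,+}-\int q\,dP_{a,-}$. Then
\[
\E_a\Delta_a(q)^2\lesssim h^{d-1}\int q^2\,dQ .
\]
\end{lemma}

\begin{proof}
Extend $q$ by zero outside $\Omega$. For $a\in\R^d$, put
\[
\Psi(a)=\iint q(s,b)\,\frac1h\,\psi\Big(\frac{b-a_1-\ip s{a'}}h\Big)db\,ds .
\]
On $[-\frac12,\frac12]^d$ we have $\Delta_a(q)=(1-\eta)2^{1-d}\Psi(a)$. Let $\tilde q(s,\tau)$ be the Fourier transform of $q$ in $b$. The Fourier transform of $\Psi$ in $a_1$ is
\[
\hat\psi(-h\tau)\int\tilde q(s,\tau)e^{2\pi\ii\tau\ip s{a'}}ds .
\]
Apply Plancherel's theorem first in $a_1$ and then, for each $\tau\ne0$, in the variable $\tau a'\in\R^{d-1}$. This gives
\[
\int_{\R^d}\Psi^2=\int\frac{|\hat\psi(-h\tau)|^2}{|\tau|^{d-1}}\int|\tilde q(s,\tau)|^2ds\,d\tau\lesssim h^{d-1}\iint q^2\,db\,ds,
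\]
where the last step uses~\eqref{eq:psi}.
\end{proof}

Fix a player $i$ and a value of $U$. For an $\ell$-bit channel, let $q_y(s,b)\in[0,1]$ be the probability of sending $y$ on input $f_{s,b}$. Under either hypothesis, $y$ has probability at least $\eta\int q_y\,dQ$. If this integral is zero, then $y$ has probability zero under both hypotheses, and we omit it. By Fact~\ref{fact:hell}, Lemma~\ref{lem:radon}, and $q_y^2\le q_y$,
\[
\E_ah_i^2\le\sum_y\frac{\E_a\Delta_a(q_y)^2}{2\eta\int q_y\,dQ}\lesssim2^\ell h^{d-1}.
\]

For an $\eps$-LDP channel, let $\pi$ be the law of the message when $(s,b)\sim Q$. Let $q_y(s,b)\in[e^{-\eps},e^\eps]$ be the density of the message with respect to $\pi$ on input $f_{s,b}$. Since $\Delta_a(1)=0$ and $|q_y-1|\lesssim\eps$,
\[
\E_ah_i^2\le\int\frac{\E_a\Delta_a(q_y-1)^2}{2e^{-\eps}}\,\pi(dy)\lesssim\eps^2h^{d-1}.
\]

\paragraph{Putting things together.} For a small constant $c=c(d)$, take $h=c(n2^\ell)^{-1/(d-1)}$ in the first case and $h=c\min\{1,(n\eps^2)^{-1/(d-1)}\}$ in the second. Lemma~\ref{lem:test} then gives
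\[
\cR^*(n,\ell)\gtrsim(n2^\ell)^{-\frac1{d-1}},\qquad\cR^*_{\rm priv}(n,\eps)\gtrsim\min\big\{1,(n\eps^2)^{-\frac1{d-1}}\big\}.
\]

\subsection{Concluding the proofs of Theorems~\ref{thm:lb} and~\ref{thm:priv}}
Sections~\ref{app:param}, \ref{app:bumps}, and~\ref{app:kink} give the three terms of Theorem~\ref{thm:lb}. Sections~\ref{app:param} and~\ref{app:kink} give the lower bound of Theorem~\ref{thm:priv}, whose upper bound was proved in Appendix~\ref{app:analysis}. \qed

\end{document}
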